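\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\n}{{\vec n}}
\newcommand{\m}{{\vec m}}
\newcommand{\vc}{{\vec c}}
\newcommand{\ve}{{\vec e}}
\newcommand{\RS}{\mathfrak{R}}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Recurrence coefficients of Angelesco systems]{Recurrence coefficients of Angelesco systems\\ and Liouville's theorem}
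\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aptekarev, Denisov, and Yattselev showed that an Angelesco system generates bounded self-adjoint Jacobi matrices on trees and that, for analytic weights, the entries of these matrices converge along every non-marginal ray of multi-indices. We give short proofs of both theorems. The first one reduces to computing a mean and a variance. The second one, originally obtained by Riemann--Hilbert analysis, follows from three $2\times2$ determinants, normal families, and Liouville's theorem. No asymptotic result on orthogonal polynomials is assumed. The same argument covers marginal rays for any number of intervals.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The recurrence coefficients of multiple orthogonal polynomials (MOPs) can be arranged into Jacobi matrices on rooted trees. This was discovered by Aptekarev, Denisov, and Yattselev \cite{ADY}, who also proved that for Angelesco systems these coefficients are bounded and, when the weights are analytic, have limits along rays. The purpose of this paper is to derive these two results by elementary complex analysis. We first fix the terminology.

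\subsection{Multiple orthogonal polynomials}

Let $\vec\mu=(\mu_1,\ldots,\mu_d)$ be a vector of positive measures on $\R$ whose supports are compact and infinite. Put $\Z_+:=\{0,1,2,\ldots\}$, write $|\n|:=n_1+\cdots+n_d$ for $\n\in\Z_+^d$, and let $\ve_1,\ldots,\ve_d$ be the coordinate vectors. The indices $j,k,l$ always run over $\{1,\ldots,d\}$.

\begin{definition}
A type II MOP is a non-zero polynomial $P_\n$ of degree at most $|\n|$ such that
\begin{equation}\label{ortho}
\int x^iP_\n(x)\,d\mu_k(x)=0,\qquad 0\le i<n_k,\quad 1\le k\le d.
\end{equation}
The system $\vec\mu$ is perfect if, for every $\n$, all such polynomials have degree exactly $|\n|$. They are then proportional, and $P_\n$ denotes the monic one.
\end{definition}

The Markov function of a measure $\nu$ and the functions of the second kind are
\[
\widehat\nu(z):=\int\frac{d\nu(x)}{z-x},\qquad R_\n^{(k)}(z):=\int\frac{P_\n(x)}{z-x}\,d\mu_k(x).
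\]

\subsection{Lattice recurrence relations}

For a perfect system there are real numbers $a_{\n,k}$, $b_{\n,j}$ such that
\begin{equation}\label{rec}
zP_\n(z)=P_{\n+\ve_j}(z)+b_{\n,j}P_\n(z)+\sum_{k=1}^d a_{\n,k}P_{\n-\ve_k}(z),\qquad \n\in\Z_+^d,
\end{equation}
see \cite{VA}. When $n_k=0$, the $k$-th term of the sum is absent and we put $a_{\n,k}=0$.

In \cite{ADY}, the lattice paths in $\Z_+^d$ are unfolded into a tree, on which \eqref{rec} turns into a Jacobi matrix. Its edges carry the weights $a_{\n,k}^{1/2}$ and its diagonal is formed from the numbers $b_{\n,j}$. This matrix is bounded and self-adjoint as soon as
\begin{equation}\label{ABC}
\text{(A) $\vec\mu$ is perfect;}\quad
\text{(B) $a_{\n,k}>0$ if $n_k>0$;}\quad
\text{(C) $\sup_{\n,k}\big(a_{\n,k}+|b_{\n,k}|\big)<\infty$.}
\end{equation}

\subsection{Angelesco systems}

\begin{definition}
Let $\Delta_k=[\alpha_k,\beta_k]$ be the convex hull of $\supp\mu_k$. We call $\vec\mu$ an Angelesco system (AS) if these intervals are pairwise disjoint. They are labeled from left to right.
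\end{definition}

The two results we reprove are Theorems 4.1 and 4.6 in the arXiv text of \cite{ADY}. The first one says that every AS satisfies \eqref{ABC}. Its proof there uses the extremal property of orthogonal polynomials and the zeros of MOPs of both types. The second one, the main asymptotic theorem of \cite{ADY}, finds the ray limits of $a_{\n,k}$ and $b_{\n,k}$. It is extracted from the strong asymptotics of MOPs, which Yattselev \cite{Y16} obtained by the steepest descent analysis of a $(d+1)\times(d+1)$ Riemann--Hilbert problem. For $d=2$ that analysis was later extended to marginal rays \cite{ADY21} and made uniform in $\n$ \cite{Y24}. A different route to strong asymptotics, valid for uniformly Szeg\H{o} measures, was developed in \cite{ADY24}, see also \cite{DY26}. It rests on extensions of Totik's theorem on orthogonal polynomials with varying weights. The diagonal ray was treated earlier in \cite{AKLR}. The strong asymptotics in these works contain much more information than the limits of the coefficients. We go to the limits directly, and we obtain neither strong asymptotics nor a rate of convergence.

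Our argument runs as follows. Near $\Delta_k$, the function $R_\n^{(k)}/\mu_k'$ is the sum of $P_\n\log\frac{z-\alpha_k}{z-\beta_k}$ and a holomorphic function. The logarithm cancels in determinants of Wronskian type, so these have no jump across $\Delta_k$, and by the maximum principle neither do their normalized limits. Two such determinants identify the limit distribution of the zeros and the limit of the spectral weights $\lambda_{\n,k}$ defined in \eqref{lambda}. Two more show that the limits of $P_{\n+\ve_j}/P_\n$ and $R_{\n+\ve_j}^{(k)}/R_\n^{(k)}$ are branches of one function with a single pole on a compact Riemann surface. No local analysis at the endpoints is needed, and the pushing effect does not require separate treatment.

Several ingredients are borrowed. The Wronskian of a polynomial and its function of the second kind goes back to Laguerre and Shohat \cite{Sh}. For MOPs with semiclassical weights it is the ``electrostatic partner'' of Mart\'inez-Finkelshtein, Orive, and S\'anchez-Lara \cite{MOS}, which is the closest precedent known to us. Passing from a differential equation to an algebraic equation for the limiting Markov function is standard in the Heine--Stieltjes theory \cite{MR}. Identifying limit points of ratios of MOPs on a Riemann surface is the scheme of Aptekarev, L\'opez Lagomasino, and Rocha \cite{ALR}, who get the boundary relations from ratio asymptotics for varying measures. That positivity of $a_{\n,k}$ forces interlacing is due to Haneczok and Van Assche \cite{HVA}. What we have not seen before is the way these ideas are closed up in Lemma~\ref{lem:main} and in Section~\ref{ss:proof}.

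Section~\ref{sec:results} contains the statements. Conditions \eqref{ABC} are verified in Appendix~\ref{appA}, and the ray limits are found in Appendix~\ref{appB}.

\section{Recurrence coefficients of Angelesco systems}\label{sec:results}

\subsection{AS: positivity and boundedness}

\begin{theorem}\label{thm:bounds}
Every Angelesco system satisfies \eqref{ABC}. More precisely, for all $\n\in\Z_+^d$ and all $j$,
\begin{equation}\label{bounds}
\alpha_1\le b_{\n,j}\le\beta_d,\qquad \sum_{k=1}^d a_{\n,k}\le\Big(\frac{\beta_d-\alpha_1}{2}\Big)^2.
\end{equation}
\end{theorem}

\begin{remark}
These bounds depend neither on $d$ nor on the gaps between the intervals.
\end{remark}

\subsection{AS with analytic weights: asymptotics of the recurrence coefficients}

Fix $\vc\in(0,1)^d$ with $c_1+\cdots+c_d=1$. A \emph{ray sequence} $\mathcal N_\vc$ is a sequence of multi-indices such that
\begin{equation}\label{ray}
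|\n|\to\infty\quad\text{and}\quad n_k/|\n|\to c_k\quad\text{for every }k.
\end{equation}
Let $V^\nu(z):=-\int\log|z-t|\,d\nu(t)$ and $I[\nu]:=\int V^\nu d\nu$. We quote two classical facts from potential theory.
\begin{itemize}
\item Among the vectors $\vec\nu$ of positive measures with $\supp\nu_k\subseteq\Delta_k$ and $\nu_k(\Delta_k)=c_k$, exactly one, denoted by $\vec\omega_\vc$, minimizes
\[
I[\vec\nu]:=\sum_{k=1}^d I[\nu_k]+I[\nu_1+\cdots+\nu_d],
\]
see \cite{GR}.
\item If $\tau$ is the difference of two compactly supported positive measures of finite energy and equal mass, then $I[\tau]\ge0$, see \cite[Lemma I.1.8]{ST}.
\end{itemize}
The support of $\omega_{\vc,k}$ is an interval $\Delta_{\vc,k}=[\alpha_{\vc,k},\beta_{\vc,k}]$, as our proof will show again. It may be smaller than $\Delta_k$, which is called the pushing effect. Put
\[
w_{\vc,k}(z):=\sqrt{(z-\alpha_{\vc,k})(z-\beta_{\vc,k})}.
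\]
All square roots of this form are holomorphic off the segment joining the two zeros and behave like $z$ at infinity.

Let $\RS_\vc$ be the compact Riemann surface with sheets $0,1,\ldots,d$, in which sheet $k$ is attached to sheet $0$ crosswise along $\Delta_{\vc,k}$. Write $z^{(i)}$ for the point of sheet $i$ above $z$. The surface has genus zero, so it carries a unique meromorphic function $\chi_\vc$ whose only pole is $\infty^{(0)}$ and for which $\chi_\vc(z^{(0)})=z+\mathcal O(z^{-1})$. The constants $A_{\vc,k}$ and $B_{\vc,k}$ are read off from
\begin{equation}\label{AB}
\chi_\vc\big(z^{(k)}\big)=B_{\vc,k}+A_{\vc,k}z^{-1}+\mathcal O\big(z^{-2}\big),\qquad z\to\infty.
\end{equation}

\begin{theorem}\label{thm:limits}
Let $\vec\mu$ be an Angelesco system with $d\mu_k=\rho_k\,dx$ on $\Delta_k$, where each $\rho_k$ is holomorphic and zero-free in a neighborhood of $\Delta_k$. Then, for every ray sequence and every $j$,
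\begin{equation}\label{limits}
\lim_{\mathcal N_\vc}a_{\n,j}=A_{\vc,j}\qquad\text{and}\qquad\lim_{\mathcal N_\vc}b_{\n,j}=B_{\vc,j}.
\end{equation}
\end{theorem}

\begin{remark}
The proof also gives $P_{\n+\ve_j}(z)/P_\n(z)\to\chi_\vc(z^{(0)})-B_{\vc,j}$ locally uniformly in $\C\setminus\bigcup_k\Delta_k$.
\end{remark}

\subsection{AS with analytic weights: marginal rays}

The proof of Theorem~\ref{thm:limits} allows some of the $c_k$ to vanish. In that case, build $\RS_\vc$ and $\chi_\vc$ only from the intervals with $c_k>0$, and keep \eqref{AB} for these $k$. If $c_k=0$, let $x_{\vc,k}$ be the point of $\Delta_k$ at which the strictly convex function $\sum_lV^{\omega_{\vc,l}}$ is smallest, and set
\[
A_{\vc,k}:=0,\qquad B_{\vc,k}:=\chi_\vc\big(x_{\vc,k}^{(0)}\big).
\]

\begin{proposition}\label{prop:marginal}
With these conventions, Theorem~\ref{thm:limits} holds for all $\vc\in[0,1]^d$ with $c_1+\cdots+c_d=1$.
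\end{proposition}

For $d=2$ this is Theorem~1.2 and Proposition~2.1 of \cite{ADY21}. We know of no reference for $d>2$.

\appendix

\section{Positivity and boundedness}\label{appA}

In this appendix $\vec\mu$ is an arbitrary Angelesco system. The first lemma is Angelesco's \cite{Ang}.

\begin{lemma}\label{lem:zeros}
The system $\vec\mu$ is perfect, and $P_\n$ has exactly $n_k$ zeros in $\Delta_k$, all of them simple.
\end{lemma}

\begin{proof}
Suppose a non-zero real solution of \eqref{ortho} changes sign fewer than $n_k$ times in $\Delta_k$. Multiplying it by a suitable polynomial of degree less than $n_k$, we get a non-zero polynomial of constant sign on $\Delta_k$ with zero integral against $\mu_k$. This is impossible, since $\supp\mu_k$ is infinite. So there are at least $n_k$ sign changes in each $\Delta_k$, and they exhaust the degree.
\end{proof}

Write $P_\n=p_{\n,k}\,q_{\n,k}$, where $p_{\n,k}$ is the monic polynomial formed by the zeros in $\Delta_k$. On $\Delta_k$, the factor $q_{\n,k}$ has the sign $(-1)^{n_{k+1}+\cdots+n_d}$. By \eqref{ortho}, so does the number
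\[
h_{\n,k}:=\int x^{n_k}P_\n\,d\mu_k=\int p_{\n,k}^2\,q_{\n,k}\,d\mu_k .
\]
Therefore
\begin{equation}\label{lambda}
d\lambda_{\n,k}:=h_{\n,k}^{-1}\,p_{\n,k}^2\,q_{\n,k}\,d\mu_k
\end{equation}
is a probability measure on $\Delta_k$.

\begin{lemma}\label{lem:ident}
We have
\begin{equation}\label{R}
R_\n^{(k)}=h_{\n,k}\,\frac{\widehat\lambda_{\n,k}}{p_{\n,k}}
\end{equation}
and
\begin{equation}\label{hratio}
\frac{h_{\n+\ve_j,k}}{h_{\n,k}}=
\begin{cases}
a_{\n+\ve_j,j}, & k=j,\\
b_{\n,k}-b_{\n,j}, & k\ne j.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The quotient $(p_{\n,k}(z)-p_{\n,k}(x))/(z-x)$ has degree less than $n_k$ in $x$. It is thus orthogonal to $P_\n$ with respect to $\mu_k$, which is \eqref{R}. For $k=j$, write \eqref{rec} at the index $\n+\ve_j$ and integrate it against $x^{n_j}d\mu_j$. For $k\neq j$, relations \eqref{rec} give $P_{\n+\ve_j}-P_{\n+\ve_k}=(b_{\n,k}-b_{\n,j})P_\n$, and we integrate this against $x^{n_k}d\mu_k$.
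\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
Condition (A) is Lemma~\ref{lem:zeros}. Condition (B) follows from \eqref{hratio}, because the sign of $h_{\n,j}$ does not depend on $n_j$. Next, put $M_{\n,j}:=P_\n/P_{\n+\ve_j}$. Then \eqref{rec} becomes the branching continued fraction of \cite{ADY},
\begin{equation}\label{cf}
\frac1{M_{\n,j}(z)}=z-b_{\n,j}-\sum_{k=1}^d a_{\n,k}M_{\n-\ve_k,k}(z).
\end{equation}
By (B) and induction on $|\n|$, we get $\im M_{\n,j}<0$ in the upper half-plane. The poles of $M_{\n,j}$ are simple and lie in $[\alpha_1,\beta_d]$, so its residues are positive, and they add up to $1$. In other words, $M_{\n,j}$ is the Markov function of a probability measure on $[\alpha_1,\beta_d]$. Expanding \eqref{cf} at infinity gives
\[
M_{\n,j}(z)=z^{-1}+b_{\n,j}\,z^{-2}+\Big(b_{\n,j}^2+\sum_k a_{\n,k}\Big)z^{-3}+\cdots.
\]
Hence this measure has mean $b_{\n,j}$ and variance $\sum_ka_{\n,k}$. This proves \eqref{bounds} and (C).
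\end{proof}

We record one consequence for later use.

\begin{lemma}\label{lem:normal}
For all $\n$, $j$, $k$ there is a function $\xi$ with $|\xi|\le1$ such that
\[
\frac{p_{\n+\ve_j,k}(z)}{p_{\n,k}(z)}=(z-\beta_k)^{\delta_{jk}}\exp\int_{\Delta_k}\frac{\xi(t)\,dt}{z-t},\qquad z\notin\Delta_k.
\]
\end{lemma}

\begin{proof}
Since $(z-x)/(z-\beta_k)=\exp\int_x^{\beta_k}(z-t)^{-1}dt$, the formula holds with $\xi(t)$ equal to the number of zeros of $P_{\n+\ve_j}$ in $[\alpha_k,t]$ minus that of $P_\n$. The residues of $M_{\n,j}$ are positive, so its zeros and poles alternate. Thus $|\xi|\le1$.
\end{proof}

\section{Limits along rays}\label{appB}

We now assume the hypotheses of Theorem~\ref{thm:limits}.

\subsection{Three determinants}

Fix $k$. While $k$ is fixed, we drop it from $\alpha_k$, $\beta_k$, $\rho_k$, $h_{\n,k}$, $p_{\n,k}$, $q_{\n,k}$, and $\lambda_{\n,k}$. Let $D:=\{z:\dist(z,\Delta_k)<\epsilon\}$, with $\epsilon$ so small that $D$ misses the other intervals and $\rho$ is holomorphic and zero-free in $D$. Denote by $\Hol$ the set of functions on $D\setminus\Delta_k$ that extend holomorphically to $D$. The maximum principle gives the following rule.
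\begin{itemize}
\item[($*$)] If functions from $\Hol$ converge locally uniformly in $D\setminus\Delta_k$, then they do so in $D$. In particular, their limit is in $\Hol$.
\end{itemize}
Put
\[
v_\n:=\frac{R_\n^{(k)}}{\rho},\qquad L(z):=\int_\alpha^\beta\frac{dx}{z-x},\qquad \phi(z):=(z-\alpha)(z-\beta),
\]
and note that $L'(z)=(z-\alpha)^{-1}-(z-\beta)^{-1}$.

\begin{lemma}\label{lem:det}
For any multi-indices $\n$ and $\m$, the following congruences hold modulo $\Hol$:
\begin{align}
P_\m v_\n-P_\n v_\m&\equiv0,\label{d0}\\
P_\n'v_\m-P_\m v_\n'&\equiv-P_\n P_\m L',\label{d1}\\
P_\n''v_\n'-P_\n'v_\n''&\equiv\big(P_\n P_\n''-2P_\n'^{\,2}\big)L'-P_\n P_\n'L''.\label{d2}
\end{align}
\end{lemma}

\begin{proof}
We have
\[
v_\n(z)-P_\n(z)L(z)=\frac1{\rho(z)}\int_\alpha^\beta\frac{(P_\n\rho)(x)-(P_\n\rho)(z)}{z-x}\,dx\in\Hol .
\]
Substitute this, together with the same formula for $\m$, into the left-hand sides. The terms containing $L$ itself cancel.
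\end{proof}

These determinants will be normalized with the help of \eqref{R}, written as
\begin{equation}\label{norm}
\frac{\widehat\lambda_\n}{P_\n v_\n}=\frac{\rho}{h_\n q_\n}\in\Hol .
\end{equation}
The right-hand side is positive on $\Delta_k$.

\subsection{Zeros and the arcsine law}

Let $\nu_{\n,k}$ be the measure that puts mass $1/|\n|$ at each zero of $p_{\n,k}$. The first limit in the next lemma is a case of the theorem of Gonchar and Rakhmanov \cite{GR}. Here it comes out of the proof.

\begin{lemma}\label{lem:main}
Along $\mathcal N_\vc$, for every $k$, we have $\nu_{\n,k}\to\omega_{\vc,k}$ in the weak$^*$ sense and $\widehat\lambda_{\n,k}\to1/w_{\vc,k}$ locally uniformly in $\C\setminus\Delta_k$.
\end{lemma}

\begin{proof}
By compactness, we may pass to a subsequence along which $\nu_{\n,l}\to\nu_l$ and $\lambda_{\n,l}\to\lambda_l$ for all $l$, and it suffices to identify these limits. Fix $k$ and put
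\[
G:=\widehat\lambda_k,\qquad \eta:=\sum_{l\ne k}\nu_l,\qquad u_0:=\widehat\nu_k+\widehat\eta,\qquad u_k:=-\widehat\nu_k,\qquad F:=G\,(u_0-u_k).
\]
Observe that $u_0+u_k=\widehat\eta\in\Hol$. The Markov function of a probability measure on $\Delta_k$ has no zeros in $\C\setminus\Delta_k$. Hence \eqref{R} gives
\begin{equation}\label{logder}
\frac{P_\n'}{|\n|P_\n}\to u_0,\qquad \frac{v_\n'}{|\n|v_\n}\to u_k,\qquad
\frac{P_\n''}{|\n|^2P_\n}\to u_0^2,\qquad \frac{v_\n''}{|\n|^2v_\n}\to u_k^2
\end{equation}
locally uniformly in $D\setminus\Delta_k$. The last two limits follow from the first two and the identity $y''/y=(y'/y)'+(y'/y)^2$.

Multiply \eqref{d1} with $\m=\n$, and also \eqref{d2}, by \eqref{norm}. Divide the results by $|\n|$ and $|\n|^3$, respectively. By \eqref{logder}, the left-hand sides tend to $F$ and $Fu_0u_k$. So ($*$) yields
\begin{equation}\label{two}
\phi F\in\Hol\qquad\text{and}\qquad\phi^2Fu_0u_k\in\Hol .
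\end{equation}
The functions converging to $F$ have the residue $(\rho p_\n^2q_\n)(\beta)/(|\n|h_\n)\ge0$ at $\beta$ and, likewise, a non-positive residue at $\alpha$. By ($*$), the residues converge. Thus $F$ has the residues $r_\beta$ at $\beta$ and $-r_\alpha$ at $\alpha$, where $r_\alpha,r_\beta\ge0$.

\smallskip
\noindent\textbf{Step 1: $F<0$ on $(\alpha,\beta)$.} The function
\[
F(z)-\int\frac{G(t)\,d\eta(t)}{z-t}=2G(z)\widehat\nu_k(z)+\int\frac{G(z)-G(t)}{z-t}\,d\eta(t)
\]
is holomorphic off $\Delta_k$ and vanishes at infinity. In $D$ it has the same principal parts as $F$. By Liouville's theorem,
\[
F(z)=\frac{r_\beta}{z-\beta}-\frac{r_\alpha}{z-\alpha}+\int\frac{G(t)\,d\eta(t)}{z-t}.
\]
Since $G>0$ to the right of $\Delta_k$ and $G<0$ to the left of it, each of the three terms is either identically zero or negative on $(\alpha,\beta)$. They cannot all vanish, because $z^2F(z)\to1+c_k$ at infinity.

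\smallskip
\noindent\textbf{Step 2: $G^{-2}$ is a quadratic polynomial.} We have $F^2G^{-2}=(u_0-u_k)^2=\widehat\eta^{\,2}-4u_0u_k$. Hence, by \eqref{two},
\begin{equation}\label{key}
\phi^2F^3\,G^{-2}\in\Hol .
\end{equation}
So $G^{-2}$, which is holomorphic in $\C\setminus\Delta_k$, extends meromorphically to $\C$. By Step~1, it has no poles in $(\alpha,\beta)$. It has none at $\beta$ either, since $G(x)\ge1/(x-\alpha)$ for $x>\beta$, and similarly none at $\alpha$. Thus $G^{-2}$ is entire and behaves like $z^2$ at infinity. It does not vanish off $\Delta_k$, where $G$ is finite. Therefore
\[
G=1/w,\qquad w(z)=\sqrt{(z-\alpha')(z-\beta')},\qquad \alpha\le\alpha'\le\beta'\le\beta .
\]

\smallskip
\noindent\textbf{Step 3: $\vec\nu=\vec\omega_\vc$.} We now know that
\[
2\widehat\nu_k+\widehat\eta=Fw .
\]
If $F$ has a pole at $\alpha$ or $\beta$, then so does $\phi^2F^3$, and \eqref{key} forces $w$ to vanish at that point. Hence $Fw=\mathcal O(|\phi|^{-1/2})$ near $\Delta_k$. By Stieltjes inversion and dominated convergence,
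\begin{equation}\label{density}
d\nu_k=\frac{|Fw|}{2\pi}\,dx\ \text{ on }[\alpha',\beta'],\qquad \nu_k\big(\R\setminus[\alpha',\beta']\big)=0 .
\end{equation}
Since $c_k>0$, we get $\alpha'<\beta'$ and $\supp\nu_k=[\alpha',\beta']$.

The density in \eqref{density} belongs to $L^{3/2}$, so $U_k:=2V^{\nu_k}+V^\eta$ is continuous in $D$. Off the real line, $\partial U_k/\partial x=-\re(Fw)$. Integrate this along horizontal segments and let them tend to the real line. The boundary values of $w$ are negative to the left of $\alpha'$, imaginary on $[\alpha',\beta']$, and positive to the right of $\beta'$. By Step~1, $U_k$ decreases on $[\alpha,\alpha']$, is constant on $[\alpha',\beta']$, and increases on $[\beta',\beta]$. So $\nu_k$ is carried by the set where $U_k$ attains its minimum over $\Delta_k$.

This is true for every $k$. Therefore, with $\tau_k:=\omega_{\vc,k}-\nu_k$,
\[
I[\vec\omega_\vc]-I[\vec\nu]=2\sum_{k=1}^d\int U_k\,d\tau_k+I[\vec\tau]\ge0 .
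\]
The minimizer is unique, so $\vec\nu=\vec\omega_\vc$, and then $w=w_{\vc,k}$.
\end{proof}

\subsection{Recurrences}\label{ss:proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
Fix $j$ and write $\m:=\n+\ve_j$. We show that every subsequence of $\mathcal N_\vc$ has a further subsequence along which $b_{\n,j}\to B_{\vc,j}$ and $a_{\m,j}\to A_{\vc,j}$. This is enough, because $\{\n-\ve_j\}$ is also a ray sequence.

By Theorem~\ref{thm:bounds}, formula \eqref{hratio}, Lemma~\ref{lem:normal}, and Montel's theorem, we may assume that
\[
b_{\n,j}\to b,\qquad \frac{h_{\m,k}}{h_{\n,k}}\to\kappa_k,\qquad \frac{p_{\m,k}}{p_{\n,k}}\to g_k\qquad\text{for all }k.
\]
The last convergence is locally uniform in $\C\setminus\Delta_k$, the function $g_k$ has no zeros there, and $g_k(z)=z^{\delta_{jk}}(1+\mathcal O(z^{-1}))$ at infinity. Lemma~\ref{lem:main} applies to both $\n$ and $\m$, so $\widehat\lambda_{\m,k}/\widehat\lambda_{\n,k}\to1$. Hence, by \eqref{R},
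\[
\frac{P_\m}{P_\n}\to f_0:=g_1\cdots g_d,\qquad \frac{R_\m^{(k)}}{R_\n^{(k)}}\to f_k:=\frac{\kappa_k}{g_k}.
\]

Fix $k$ and keep the notation from the proof of Lemma~\ref{lem:main}, so that $w=w_{\vc,k}$ and $u_0-u_k=Fw$. Multiply \eqref{d0} and \eqref{d1} by \eqref{norm}, divide the second product by $|\n|$, and pass to the limit. By \eqref{logder} and ($*$), the functions
\[
X:=\frac{f_0-f_k}{w}\qquad\text{and}\qquad Y:=\frac{u_0f_k-u_kf_0}{w}
\]
satisfy $X\in\Hol$ and $\phi Y\in\Hol$. Their sum counterpart $S:=f_0+f_k$ obeys the two identities
\[
FS=2Y+\widehat\eta\,X,\qquad S^2=w^2X^2+4\kappa_k\prod_{l\ne k}g_l .
\]
The first one shows that $S$ is meromorphic in $D$, and the second one shows that it has no poles there. Thus
\begin{equation}\label{glue}
f_0=\frac{S+wX}2,\qquad f_k=\frac{S-wX}2,\qquad S,X\in\Hol .
\end{equation}

Over $D$, sheets $0$ and $k$ of $\RS_\vc$ form the Riemann surface of $w$. By \eqref{glue}, $f_0$ and $f_k$ are the two branches of a holomorphic function on it. As $k$ is arbitrary, the formula $f(z^{(i)}):=f_i(z)$, $0\le i\le d$, defines a function that is holomorphic on $\RS_\vc\setminus\{\infty^{(0)}\}$. By \eqref{cf}, $f_0(z)=z-b+\mathcal O(z^{-1})$. So $f-\chi_\vc$ is holomorphic on the compact surface $\RS_\vc$, and therefore
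\[
f=\chi_\vc-b .
\]
Finally, $f_j(z)=\kappa_jz^{-1}+\mathcal O(z^{-2})$. Comparing this with \eqref{AB}, we find $b=B_{\vc,j}$ and $\kappa_j=A_{\vc,j}$. It remains to recall from \eqref{hratio} that $\kappa_j=\lim a_{\m,j}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:marginal}]
In Lemma~\ref{lem:main}, the inequality $c_k>0$ was used only to get $\alpha'<\beta'$. If $c_k=0$, then \eqref{density} and Step~1 give $\alpha'=\beta'$ instead. This point minimizes $U_k=V^\eta$ on $\Delta_k$, so $w(z)=z-x_{\vc,k}$. For such $k$, formula \eqref{glue} says that $f_0$ and $f_k$ are holomorphic in $D$ and agree at $x_{\vc,k}$. Hence $f_0$ and the functions $f_l$ with $c_l>0$ again form the function $\chi_\vc-b$ on $\RS_\vc$.

If $c_j>0$, we finish as before. If $c_j=0$, then $f_j$ is entire and vanishes at infinity, so $f_j\equiv0$. This gives $\kappa_j=0$ and $f_0(x_{\vc,j})=0$, that is, $b=B_{\vc,j}$. The indices with $n_j=0$, for which $\n-\ve_j$ is not available, have $a_{\n,j}=0$ by definition.
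\end{proof}

\end{document}
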